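\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\title[Interior Estimates for Parabolic Hessian Equations]
{Interior Hessian Estimates for Concave Parabolic Hessian Equations under a Sharp Integral Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be concave, symmetric and increasing, and let $u$ be a Lipschitz solution of
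\[
u_t=f(\lambda(D^2u))-\psi(x,t).
\]
We obtain a purely interior a priori Hessian estimate, in all dimensions and without any convexity assumption on $u$, whenever an Osgood integral attached to $f$ diverges. The integral involves only the semi-convex part of the level sets of $f$. For a class of operators we show that its divergence is also necessary. In particular, the flow $u_t=\sum_i g(\lambda_i)$ has the interior estimate if and only if $\int^\infty s\,g'(s)\,ds=\infty$. The barrier for a Pogorelov estimate is found by duality: if there were none, a measure on degenerate linearizations would exist, and integrating translates of $u$ against it would contradict the gradient bound.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and $Q_R=B_R\times(-R^2,0]\subset\R^n\times\R$, and write $\lambda(A)$ for the eigenvalues of a symmetric matrix $A$. We consider the parabolic Hessian equation
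\begin{equation}\label{eq:main}
 u_t=F(D^2u)-\psi(x,t),\qquad F(A)=f(\lambda(A)),\qquad \lambda(D^2u)\in\Gamma .
\end{equation}
Here $\Gamma\subset\R^n$ is nonempty, open, convex and symmetric, with $\Gamma+[0,\infty)^n\subset\Gamma$, and
\begin{equation}\label{eq:structure}
 f\in C^\infty(\Gamma)\ \text{is symmetric and concave},\qquad f_i=\partial f/\partial\lambda_i>0 .
\end{equation}
Put $f^*=\sup_\Gamma f$ and $f_*=\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda)$, with $f_*=-\infty$ if $\Gamma=\R^n$. The letter $I$ always denotes a compact interval in $(f_*,f^*)$. We set $f=-\infty$ outside $\Gamma$ and $\one=(1,\dots,1)$.

For $1\le m\le n-1$, split $\lambda=(\mu,\beta)\in\R^m\times\R^{n-m}$. Sending the first $m$ eigenvalues to infinity gives the operator
\[
 f^{(m)}(\beta)=\sup_{\mu\in\R^m}f(\mu,\beta)\in[-\infty,\infty].
\]
For $K\ge1$ and $r>0$, let $\Lambda_{m,K}(r)\in[-K,\infty]$ be the infimum of $\min_i\mu_i$ over all $(\mu,\beta)$ and $s\in I$ such that
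\begin{equation}\label{eq:feasible}
 -K\le\mu_i\le\frac Kr,\qquad |\beta_j|\le K,\qquad
 f^{(m)}(\beta-r\one)\le s\le f(\mu,\beta).
\end{equation}
Thus $\Lambda_{m,K}(r)$ measures how large $m$ eigenvalues must be before making them infinite no longer outweighs lowering the others by $r$. The constraints are closed and locally bounded, so $\Lambda_{m,K}$ is lower semicontinuous and a finite infimum is attained. Our hypothesis is
\begin{equation}\label{eq:osgood}
 \int_0^1\Lambda_{m,K}(r)\,dr=\infty\qquad\text{for all }1\le m\le n-1\text{ and }K\ge1 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:structure} and \eqref{eq:osgood}, and let $L\ge1$. If $u\in C^4(Q_3)$ solves \eqref{eq:main} with
\begin{equation}\label{eq:data}
 F(D^2u)\in I,\qquad |Du|\le L,\qquad \|\psi\|_{C^2(Q_3)}\le L,
\end{equation}
then
\begin{equation}\label{eq:estimate}
 \sup_{Q_{1/2}}|D^2u|\le C(n,f,I,L).
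\end{equation}
\end{theorem}

Conversely, a convergent integral lets a solution keep an edge.

\begin{theorem}\label{thm:converse}
Assume \eqref{eq:structure}. Let $1\le m\le n-1$ and $\beta\in\R^{n-m}$ be such that $s_0=f^{(m)}(\beta)$ is an interior point of $I$. Suppose that, for some $K\ge1$ and $\theta\in L^1(0,1)$,
\begin{equation}\label{eq:edge}
 f\Big(\theta(r),\underbrace{K/r,\dots,K/r}_{m-1},\beta\Big)\ge s_0-Kr
 \qquad\text{for a.e. }r\in(0,1).
\end{equation}
Then there are smooth solutions $u_j$ of \eqref{eq:main} in $Q_3$ with $\psi=0$, satisfying \eqref{eq:data} with a fixed $L$, such that $\sup_{Q_{1/2}}|D^2u_j|\to\infty$.
\end{theorem}

The two theorems give an exact criterion when the rate at which $f$ approaches $f^{(m)}$ is essentially independent of $\beta$.

\begin{corollary}\label{cor:iff}
Assume \eqref{eq:structure} with $\Gamma=\R^n$. Suppose that whenever $f^{(m)}$ is finite and $K\ge 1$, there is $C$ with
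\begin{equation}\label{eq:comparable}
 f^{(m)}(\beta')-f(\mu,\beta')\le C\big(f^{(m)}(\beta)-f(\mu,\beta)\big)
 \quad\text{for }\mu_i\ge-K,\ |\beta_j|,|\beta'_j|\le K .
\end{equation}
Then \eqref{eq:estimate} holds for all $I$ and $L$ if and only if \eqref{eq:osgood} holds for all $I$. In particular, if $f=\sum_ig(\lambda_i)$ with $g\in C^\infty(\R)$ concave and $g'>0$, then \eqref{eq:estimate} holds for all $I$ and $L$ if and only if
\begin{equation}\label{eq:additive}
 \int_0^\infty s\,g'(s)\,ds=\infty .
\end{equation}
\end{corollary}

There is also a pointwise test.

\begin{corollary}\label{cor:pointwise}
Assume \eqref{eq:structure}. Suppose that for every $K$ there is $c_K>0$ such that, for all $i$,
\begin{equation}\label{eq:lewy}
 f_i(\lambda)(1+\lambda_i^2)\ge\frac{c_K}{\log(2+|\lambda|)}\sum_jf_j(\lambda)
 \quad\text{when }f(\lambda)\in I,\ \min_j\lambda_j\ge-K .
\end{equation}
Then \eqref{eq:estimate} holds. This applies in every dimension to $f=\sigma_2^{1/2}$, $\log\sigma_2$ and $-1/\sigma_2$ on $\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}$.
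\end{corollary}

Purely interior estimates have been studied mostly for stationary equations. Heinz \cite{Heinz} proved one for the planar Monge--Amp\`ere equation, while the examples of Pogorelov \cite{Pog} and Urbas \cite{Urbas} exclude it for $\sigma_k$ with $k\ge3$. For $\sigma_2$ the estimate is due to Warren--Yuan \cite{WY} when $n=3$, to Shankar--Yuan for semi-convex solutions \cite{SY20} and when $n=4$ \cite{SY25}, and to Li--Wu \cite{LW1} in general. Chen--Zhou--Zhu \cite{CZZ} allowed H\"older right-hand sides. Qiu--Yan \cite{QY} and Li--Wu \cite{LW2} treated admissible solutions of the quotient equations $\sigma_k/\sigma_l=1$ with $k-l\le2$. The closest result to ours is \cite[Section 4]{LW2}. It covers a class of concave elliptic equations under several structure conditions, the main one being
\begin{equation}\label{eq:LW}
 f_i(1+\lambda_i^2)\ge c\sum_jf_j .
\end{equation}
For a semi-convex solution, \eqref{eq:LW} is an ellipticity bound for the linearized operator after the Legendre--Lewy transformation used in \cite{SY20}.

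For flows there is a one-dimensional model. If $u_t=g(u_{xx})$ with $g$ bounded above, then $u_x$ solves a diffusion equation with saturating flux, of the kind studied by Bertsch--Dal Passo \cite{BDP}. There the decay of $g'$ decides whether a jump can persist. In higher dimensions the bounded eigenvalues provide diffusion along a possible edge, and the edge may be curved or rough. One is led to ask:

\medskip
\noindent\textbf{Question.} How fast may the parabolicity of a concave Hessian flow degenerate before the interior Hessian estimate is lost?
\medskip

Corollary \ref{cor:iff} answers this for operators satisfying \eqref{eq:comparable}, and Theorem \ref{thm:main} shows that the same threshold is sufficient for every $f$. Stationary solutions are included. Compared with \eqref{eq:LW}, we allow a logarithmic loss and impose the condition only on semi-convex matrices, although $u$ need not be semi-convex. Moreover, \eqref{eq:additive} is compatible with $\liminf_{s\to\infty}s^Ng'(s)=0$ for all $N$, so no polynomial lower bound on the ellipticity is needed.

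We note two limitations. The constant in \eqref{eq:estimate} comes from compactness and is not explicit. Also, for a general $f$ the hypotheses of the two theorems are not complementary: \eqref{eq:feasible} lets $\beta$ vary with $r$, whereas Theorem \ref{thm:converse} needs a single $\beta$ with $f^{(m)}(\beta)$ finite. We do not claim that \eqref{eq:osgood} is necessary for every $f$.

The proof of Theorem \ref{thm:main} has three steps. First, a Pogorelov estimate reduces the problem to finding a barrier, as in Mooney \cite{Mooney} and Li--Wu \cite{LW1}. Our barrier has to be a strict subsolution only for the nearly degenerate linearizations, in the spirit of Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sz}. Second, we do not construct it. If it does not exist, the Hahn--Banach theorem gives a measure $\pi$ on points and degenerate linearizations, along which $u$ has zero excess. This is the duality with occupation measures of stochastic control \cite{FV}. Third, we integrate translates of $u$ against $\pi$. At distance $r$ the excess is $O(r)$, and after averaging, the Hessian is bounded in the diffusive directions and is $O(1/r)$ in the others. These are the constraints \eqref{eq:feasible}. The radial second derivative therefore has mean at least of order $\Lambda_{m,K}$, and \eqref{eq:osgood} contradicts the gradient bound.

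Section \ref{sec:spectral} collects the algebraic facts. The three steps occupy Sections \ref{sec:pogorelov}, \ref{sec:dual} and \ref{sec:integral}. Section \ref{sec:edge} contains the singular solutions and the proof of Corollary \ref{cor:iff}.

\section{Spectral structure of the linearizations}\label{sec:spectral}

Write $a:A=\tr(aA)$. Since $f$ is concave and symmetric, $F$ is concave \cite{CNS}. Hence
\[
 \cK=\{(A,s):\lambda(A)\in\Gamma,\ s\le F(A)\}
\]
is convex and invariant under orthogonal conjugation of $A$. We use the compact sets
\[
 \cC=\{\gamma=(a,\tau):a\ge0,\ \tau\ge0,\ \tr a+\tau=1\},\qquad
 \cC_\delta=\{\gamma\in\cC:\lambda_{\min}(a)\le\delta\},
\]
where $\delta\ge0$. For $\gamma\in\cC$ define
\begin{gather*}
 \cL_\gamma v=a:D^2v-\tau v_t,\qquad
 c(\gamma)=\inf_{(A,s)\in\cK}(a:A-\tau s),\\
 E_\gamma(A,s)=a:A-\tau s-c(\gamma).
\end{gather*}
The function $c:\cC\to[-\infty,\infty)$ is upper semicontinuous and bounded above. The \emph{excess} $E_\gamma$ is nonnegative on $\cK$. For a solution of \eqref{eq:main},
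\begin{equation}\label{eq:excess}
 E_\gamma\big(D^2u,F(D^2u)\big)=\cL_\gamma u-\tau\psi-c(\gamma).
\end{equation}

\begin{lemma}\label{lem:algebra}
Let $(A,s)\in\cK$.
\begin{enumerate}
\item If $\gamma=(DF(A),1)/(1+\tr DF(A))$, then $E_\gamma(A,F(A))=0$.
\item If $A'$ is the diagonal part of $A$ in an orthonormal basis, then $(A',s)\in\cK$.
\item If $\gamma=(a,\tau)\in\cC$, $c(\gamma)>-\infty$ and $\xi\in\ker a$ is a unit vector, then
\[
 (\tr a)\,A(\xi,\xi)\ge c(\gamma)+\tau s-nE_\gamma(A,s).
\]
\item If $s\ge\min I$, then $\tr A\ge-C(n,f,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the tangent plane inequality for $F$ at $A$. Part (4) is the same inequality at a fixed admissible multiple of the identity. For (2), $A'$ is the average of the conjugates of $A$ by the diagonal matrices with entries $\pm1$.

For (3), let $e_i$ be orthonormal eigenvectors of $a$ spanning its range, with eigenvalues $\alpha_i>0$. Conjugate $A$ by the reflection exchanging $\xi$ and $e_i$. The new matrix has nonnegative excess, so
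\[
 \alpha_i\big(A(e_i,e_i)-A(\xi,\xi)\big)\le E_\gamma(A,s).
\]
Sum over $i$ and use $a:A\ge c(\gamma)+\tau s$.
\end{proof}

\begin{lemma}[Pointwise test]\label{lem:test}
Condition \eqref{eq:lewy} implies \eqref{eq:osgood}.
\end{lemma}

\begin{proof}
Let $r\le1/2$, and let $(\mu,\beta,s)$ satisfy \eqref{eq:feasible} with $\mu_1=\min_i\mu_i$. For $p\ge\mu_1$ put $\lambda(p)=(p,\mu_2,\dots,\mu_m,\beta)$. The function $\ve\mapsto f(\lambda(p)-\ve\one)$ is concave and strictly decreasing where it is finite, and $s>f_*$. So there is a unique $\ve(p)\ge0$ with
\[
 f\big(\lambda(p)-\ve(p)\one\big)=s .
\]
Since $f_1>0$, we have $f^{(m)}(\beta-\ve(p)\one)>s$, and therefore $\ve(p)<r$.

For $\mu_1\le p\le\mu_1+1+|\mu_1|$, the point $\lambda(p)-\ve(p)\one$ has entries at least $-K-1$ and norm at most $C/r$. By \eqref{eq:lewy},
\[
 \ve'(p)=\frac{f_1}{\sum_jf_j}\ge\frac{1}{C(1+|\mu_1|)^2\log(1/r)} .
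\]
Integrating in $p$ gives $1+|\mu_1|\ge (Cr\log(1/r))^{-1}$. As $\mu_1\ge-K$, it follows that
\[
 \Lambda_{m,K}(r)\ge\frac1{Cr\log(1/r)}-C,
\]
which is not integrable at $0$.
\end{proof}

\section{A Pogorelov estimate with a degenerate barrier}\label{sec:pogorelov}

Let $Q=Q_1$, let $\partial_pQ$ be its parabolic boundary, and let $z_0=(0,0)$. Given $u,\psi\in C(\overline Q)$ and $\delta>0$, we call $w\in C^2(\overline Q)$ a \emph{$\delta$-barrier} for $(u,\psi)$ if
\begin{equation}\label{eq:barrier}
\begin{gathered}
 \cL_\gamma w-\tau\psi\ge c(\gamma)+\delta\quad\text{on }\overline Q\times\cC_\delta,\\
 w-u\le-\delta\ \text{ on }\partial_pQ,\qquad (w-u)(z_0)\ge\delta .
\end{gathered}
\end{equation}
The following computation is adapted from Chou--Wang \cite{CW} and Sheng--Urbas--Wang \cite{SUW}.

\begin{proposition}[Pogorelov estimate]\label{prop:pogorelov}
Let $u\in C^4(\overline Q)$ solve \eqref{eq:main} with the bounds \eqref{eq:data} on $\overline Q$. If $w$ is a $\delta$-barrier for $(u,\psi)$, then
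\[
 |D^2u(z_0)|\le C\big(n,f,I,L,\delta,\|w\|_{C^2(\overline Q)}\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:algebra}(4), it suffices to bound the largest eigenvalue $\lambda_1$ from above. We may assume $\lambda_1(z_0)>0$.

Put $\eta=w-u$. Since $|D\eta|\le C$ and $\eta<0$ on $\partial_pQ$, we have $\eta\le\eta_0$ for a controlled constant $\eta_0$. Set $\ve=L^{-2}\min\{1/4,\delta/\eta_0\}$. The function $\eta^4\lambda_1e^{\ve|Du|^2/2}$ attains a positive maximum over $\{\eta\ge0\}$ at a point of $Q$. It is enough to show $\eta\lambda_1\le C$ at that point.

Rotate the coordinates so that $D^2u$ is diagonal there and $u_{11}=\lambda_1$. Then
\[
 \Psi=4\log\eta+\log u_{11}+\frac\ve2|Du|^2
\]
has a local maximum relative to $Q$. With $q_i=u_{11i}/\lambda_1$,
\begin{equation}\label{eq:critical}
 q_i+\frac{4\eta_i}{\eta}+\ve u_i\lambda_i=0 .
\end{equation}
Let $\gamma=(a,\tau)$ be given by Lemma \ref{lem:algebra}(1) at this point, so that $a$ is diagonal with entries $a_i=\tau f_i$. Write $\cL=\cL_\gamma$ and
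\[
 G=\{i:a_i\ge8a_1,\ \lambda_i\ge-\lambda_1/6\}.
\]
By symmetry of $f$, $\lambda_i<\lambda_1$ for $i\in G$. Differentiating the equation gives $\cL u_l=\tau\psi_l$. Differentiating again, and using concavity and the usual formula for $D^2F$, gives
\[
 \frac{\cL u_{11}}{\lambda_1}
 \ge-\frac L{\lambda_1}+2\sum_{i\in G}\frac{a_i-a_1}{\lambda_1-\lambda_i}\frac{u_{11i}^2}{\lambda_1}
 \ge-\frac L{\lambda_1}+\frac32\sum_{i\in G}a_iq_i^2 .
\]
Since $\cL\Psi\le0$, we obtain
\begin{equation}\label{eq:max}
\begin{split}
 0\ge{}&\frac{4\cL\eta}\eta+\frac32\sum_{i\in G}a_iq_i^2
 -\sum_ia_i\Big(q_i^2+\frac{4\eta_i^2}{\eta^2}\Big)\\
 &+\ve\sum_ia_i\lambda_i^2-\frac L{\lambda_1}-\ve L^2 .
\end{split}
\end{equation}

Equation \eqref{eq:critical} yields the two bounds
\[
 q_i^2+\frac{4\eta_i^2}{\eta^2}\le\frac32q_i^2+\frac{\ve^2L^2}2\lambda_i^2,
 \qquad
 q_i^2+\frac{4\eta_i^2}{\eta^2}\le\frac C{\eta^2}+2\ve^2L^2\lambda_i^2 .
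\]
We use the first for $i\in G$ and the second for $i\notin G$, noting that $2\ve^2L^2\le\ve/2$. If $i\notin G$, then $a_i<8a_1$ or $\lambda_i^2>\lambda_1^2/36$. In either case $a_i\lambda_1^2\le36\sum_ja_j\lambda_j^2$. Hence, if $\eta\lambda_1$ exceeds a controlled constant, \eqref{eq:max} implies
\begin{equation}\label{eq:max2}
 0\ge\frac{4\cL\eta-2\delta}{\eta}+\frac\ve4\sum_ia_i\lambda_i^2 .
\end{equation}

By \eqref{eq:excess} and Lemma \ref{lem:algebra}(1), $\cL\eta=\cL w-\tau\psi-c(\gamma)$. If $\gamma\in\cC_\delta$, then $\cL\eta\ge\delta$, which contradicts \eqref{eq:max2}. Otherwise $a_1>\delta$, and $\cL\eta\ge-C$ because $c$ is bounded above. Then \eqref{eq:max2} gives $\eta\lambda_1^2\le C$, so $\eta\lambda_1\le C$.
\end{proof}

\section{The dual measures}\label{sec:dual}

\begin{proposition}[Barrier or measure]\label{prop:dual}
Let $u,\psi\in C(\overline Q)$, and suppose that $(u,\psi)$ has no $\delta$-barrier for any $\delta>0$. Then there are a probability measure $\omega$ on $\partial_pQ$ and a nonnegative measure $\pi$ on $\overline Q\times\cC_0$, of total mass between $1/2$ and $3/2$, such that $c\in L^1(\pi)$ and
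\begin{align}
 \int\varphi\,d\omega-\varphi(z_0)&=\int\cL_\gamma\varphi(z)\,d\pi(z,\gamma)
 \qquad\text{for all }\varphi\in C^2(\overline Q),\label{eq:green}\\
 \int u\,d\omega-u(z_0)&\le\int\big(c(\gamma)+\tau\psi(z)\big)\,d\pi(z,\gamma).\label{eq:optimal}
\end{align}
\end{proposition}

\begin{proof}
Choose continuous functions $c_k$ on $\cC$ that decrease to $c$. In the space $C(\overline Q\times\cC_0)\times C(\partial_pQ)$, consider the affine subspace
\[
 \mathcal W_k=\Big\{\big(\cL_\gamma w-\tau\psi-c_k,\ (u-w)-(u-w)(z_0)\big):w\in C^2(\overline Q)\Big\}.
\]
Suppose that both components are strictly positive for some $w$. The compact sets $\cC_\delta$ decrease to $\cC_0$ as $\delta\downarrow0$, so $\cL_\gamma w-\tau\psi-c_k\ge\delta$ on $\overline Q\times\cC_\delta$ for small $\delta$. After decreasing $\delta$ and adding a constant to $w$, we get \eqref{eq:barrier}. This is excluded by assumption.

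Thus $\mathcal W_k$ misses the open cone of strictly positive pairs. By the Hahn--Banach theorem there is a nonzero pair $(\pi_k,\omega_k)$ of nonnegative measures that is nonpositive on $\mathcal W_k$. It annihilates the linear part of $\mathcal W_k$, so
\begin{gather*}
 \int(\varphi-\varphi(z_0))\,d\omega_k=\int\cL_\gamma\varphi\,d\pi_k\qquad(\varphi\in C^2(\overline Q)),\\
 \int(u-u(z_0))\,d\omega_k\le\int(c_k+\tau\psi)\,d\pi_k .
\end{gather*}
The function $\varphi=|x|^2/2-t$ satisfies $\cL_\gamma\varphi=1$ and $\varphi(z_0)=0$, and $1/2\le\varphi\le3/2$ on $\partial_pQ$. Hence $\omega_k\ne0$. We normalize $\omega_k$ to have mass one, and then $\pi_k$ has mass in $[1/2,3/2]$.

Let $(\pi,\omega)$ be a weak limit along a subsequence. It satisfies \eqref{eq:green}. Since $c_k\le c_l$ for $k\ge l$, it also satisfies \eqref{eq:optimal} with $c_l$ in place of $c$, for every $l$. Monotone convergence gives \eqref{eq:optimal} and $c\in L^1(\pi)$.
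\end{proof}

\section{Integral estimates and proof of the interior estimate}\label{sec:integral}

Let $u_j$ be $C^4$ solutions of \eqref{eq:main} on $\overline B_2\times[-1,0]$ with right-hand sides $\psi_j$, satisfying the bounds \eqref{eq:data} there. Assume that $u_j\to u$ and $\psi_j\to\psi$ uniformly, and that $(\pi,\omega)$ are as in Proposition \ref{prop:dual} for $(u,\psi)$. Put
\[
 \ve_j=\|u_j-u\|_\infty+\|\psi_j-\psi\|_\infty+1/j,\qquad s_j=F(D^2u_j).
\]
For $z=(x,t)\in\overline Q$ and $h\in B_1$, write $z+h=(x+h,t)$ and
\[
 e_j(z,\gamma,h)=E_\gamma\big(D^2u_j(z+h),s_j(z+h)\big)\ge0 .
\]
Constants in this section do not depend on $j$, $h$ or $r$.

\begin{lemma}[Translation estimates]\label{lem:translate}
If $\ve_j\le r\le1$ and $|h|<r$, then
\begin{gather}
 \int e_j(z,\gamma,h)\,d\pi\le Cr,\label{eq:T1}\\
 \int\big|a^{1/2}\big(Du_j(z+h)-Du_j(z)\big)\big|^2\,d\pi\le Cr^2.\label{eq:T2}
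\end{gather}
Moreover, $a\ne0$ for $\pi$-almost every $(z,\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:excess} and \eqref{eq:green}, the left side of \eqref{eq:T1} equals
\[
 \int u_j(z+h)\,d\omega-u_j(z_0+h)-\int\big(c(\gamma)+\tau\psi_j(z+h)\big)\,d\pi .
\]
Replacing $u_j(\cdot+h)$ and $\psi_j(\cdot+h)$ by $u$ and $\psi$ changes this by at most $Cr$. The resulting quantity is nonpositive by \eqref{eq:optimal}, which proves \eqref{eq:T1}.

Next let $\phi=u_j(\cdot+h)-u_j$. Then $|\phi|\le Lr$ and, $\pi$-almost everywhere,
\[
 |\cL_\gamma\phi|\le e_j(z,\gamma,h)+e_j(z,\gamma,0)+Lr .
\]
We have $\cL_\gamma(\phi^2)=2\phi\cL_\gamma\phi+2|a^{1/2}D\phi|^2$. Applying \eqref{eq:green} to $\phi^2$ and using \eqref{eq:T1} gives \eqref{eq:T2}.

Finally, $a=0$ means $\gamma=(0,1)$ and $c(\gamma)=-f^*$. Then $e_j\ge f^*-\max I>0$. Taking $h=0$ and $r=\ve_j\to0$ in \eqref{eq:T1} shows that this set is $\pi$-null.
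\end{proof}

\begin{proposition}[Convergence of the integral]\label{prop:integral}
In this situation, $\int_0^1\Lambda_{m,K}(r)\,dr<\infty$ for some $1\le m\le n-1$ and $K\ge1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:translate} and $c\in L^1(\pi)$, there are $1\le m\le n-1$, $\kappa>0$ and a Borel set $Z\subset\overline Q\times\cC_0$ with $\pi(Z)>0$ on which
\[
 \dim\ker a=m,\qquad a\ge\kappa P,\qquad c(\gamma)\ge-1/\kappa .
\]
Here $V=\ker a$ and $P$ is the orthogonal projection onto $V^\perp$; they vary continuously on $Z$. Constants may now also depend on $\kappa$ and $\pi(Z)$.

\medskip\noindent
\textbf{Step 1: averaging in the diffusive directions.}
Fix smooth radial probability densities $\rho$ on $\R^m$ and $\chi$ on $\R^{n-m}$, supported in $\{1/4\le|y|\le1/2\}$ and $\{|y'|\le1/2\}$ respectively. Being radial, they define densities on $V$ and $V^\perp$. Write $h=y+y'$ with $y\in V$ and $y'\in V^\perp$.

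For $(z,\gamma)\in Z$, $y\in\operatorname{supp}\rho$ and $\ve_j\le r\le1$, set
\[
 (\bar A,\bar s)=\int_{V^\perp}(D^2u_j,s_j)(z+ry+ry')\,\chi(y')\,dy',
 \qquad \bar e=E_\gamma(\bar A,\bar s).
\]
By convexity, $(\bar A,\bar s)\in\cK$ and $\bar s\in I$. Since $E_\gamma$ is affine, $\bar e$ is the corresponding average of $e_j(z,\gamma,rh)$.

Let $\E$ denote integration against the probability measure $\rho(y)\,dy\,d\pi/\pi(Z)$, with $(z,\gamma)\in Z$. The weight $\rho(y)\chi(y')$ depends on $\gamma$, but it and its derivatives are uniformly bounded and supported in $B_1$. So Fubini's theorem and Lemma \ref{lem:translate} give
\begin{equation}\label{eq:E1}
 \E\,\bar e\le Cr,\qquad \E\,N\le C,
\end{equation}
where
\[
 N=N(z,\gamma,r)=\frac1r\int_{B_1}\big|P\big(Du_j(z+rh)-Du_j(z)\big)\big|\,dh .
\]

\medskip\noindent
\textbf{Step 2: the two diagonal blocks.}
For unit vectors $\xi,\zeta\in V^\perp$, integration by parts in $y'$ gives
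\[
 \bar A(\xi,\zeta)=-\frac1r\int\big(\partial_\xi u_j(z+rh)-\partial_\xi u_j(z)\big)\,\partial_\zeta\chi(y')\,dy' .
\]
Therefore
\begin{equation}\label{eq:E2}
 \E\,|P\bar AP|\le C\,\E N\le C .
\end{equation}
By Lemma \ref{lem:algebra}(3), there is $C_0>0$ such that the quadratic form
\[
 M=\bar A|_V+C_0(1+\bar e)\,\mathrm{Id}_V
\]
is nonnegative. Integrating by parts once in $y$ and using $|Du_j|\le L$, we get $\big|\int\tr(\bar A|_V)\,\rho\,dy\big|\le C/r$. Hence
\begin{equation}\label{eq:E3}
 \E\,\tr M\le C/r .
\end{equation}

\medskip\noindent
\textbf{Step 3: the radial second derivative.}
Let $\Phi_j(r)=\E\,M(y,y)\ge0$. We claim that
\begin{equation}\label{eq:E4}
 \int_{\ve_j}^1\Phi_j(r)\,dr\le C .
\end{equation}
For fixed $(z,\gamma)\in Z$, put
\[
 U(r)=\iint u_j(z+rh)\,\rho(y)\chi(y')\,dy\,dy' .
\]
Then $|U'|\le L$ and
\[
 U''(r)=\int\bar A(y,y)\,\rho\,dy+\iint D^2u_j(z+rh)(y',2y+y')\,\rho\chi\,dy\,dy' .
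\]
In coordinates $y'_i$ for an orthonormal basis of $V^\perp$,
\[
 D^2u_j(z+rh)(y',2y+y')
 =\frac1r\sum_iy_i'\,(2y+y')\cdot D_h\big[\partial_iu_j(z+rh)-\partial_iu_j(z)\big].
\]
Integrating by parts in $h$ shows that the double integral in $U''$ is at most $CN$ in absolute value. By \eqref{eq:E1}, $\Phi_j(r)\le\E\,U''(r)+C$. Integration in $r$ and the bound $|U'|\le L$ prove \eqref{eq:E4}.

\medskip\noindent
\textbf{Step 4: comparison with $\Lambda_{m,K}$.}
Fix $r\in[\ve_j,1]$. The four quantities $\bar e$, $|P\bar AP|$, $\tr M$ and $M(y,y)$ are nonnegative. Each exceeds five times its mean with probability at most $1/5$. So there is a point $(z,\gamma,y)$ at which
\[
 \bar e\le Cr,\qquad|P\bar AP|\le C,\qquad\tr M\le C/r,\qquad M(y,y)\le5\Phi_j(r).
\]
Take an orthonormal basis of $V$ that begins with $y/|y|$, and complete it with eigenvectors of $a$ in $V^\perp$. Let $(\mu,\beta)$ be the diagonal of $\bar A$ in this basis. By Lemma \ref{lem:algebra}(2), $M\ge0$ and $|y|\ge1/4$,
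\[
 f(\mu,\beta)\ge\bar s,\qquad-C\le\mu_i\le C/r,\qquad|\beta_l|\le C,\qquad\mu_1\le80\,\Phi_j(r).
\]

Suppose that $f(\mu',\beta-\ve\one)\ge\bar s$ for some $\mu'$ and $\ve$. The diagonal matrix $A'$ with these entries satisfies $(A',\bar s)\in\cK$, and hence
\[
 0\le E_\gamma(A',\bar s)=\bar e-\ve\tr a .
\]
Since $\tr a\ge\kappa$, there is $C_1\ge1$ with $f^{(m)}(\beta-C_1r\one)\le\bar s$. Thus $(\mu,\beta,\bar s)$ satisfies \eqref{eq:feasible} with $C_1r$ in place of $r$, for a constant $K$ independent of $r$ and $j$. We conclude that
\[
 \Lambda_{m,K}(C_1r)\le80\,\Phi_j(r)\qquad\text{for }\ve_j\le r\le1 .
\]
Integrate, use \eqref{eq:E4}, and let $j\to\infty$. Since $\Lambda_{m,K}\ge-K$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{eq:estimate} fails. After translating and subtracting constants, we obtain solutions $u_j$ on $\overline B_2\times[-1,0]$, with the bounds \eqref{eq:data}, such that $u_j(z_0)=0$ and $|D^2u_j(z_0)|\to\infty$. The equation bounds $\partial_tu_j$. So, along a subsequence, $u_j\to u$ and $\psi_j\to\psi$ uniformly.

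If $(u,\psi)$ had a $\delta$-barrier $w$, then $w$ would be a $\delta/2$-barrier for $(u_j,\psi_j)$ for all large $j$. Proposition \ref{prop:pogorelov} would then bound $D^2u_j(z_0)$. So there is no barrier, and Propositions \ref{prop:dual} and \ref{prop:integral} contradict \eqref{eq:osgood}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pointwise}]
The first assertion follows from Lemma \ref{lem:test} and Theorem \ref{thm:main}.

The three examples are concave increasing functions of $\sigma_2^{1/2}$. For each of them,
\[
 \frac{f_i}{\sum_jf_j}=\frac{\sigma_1-\lambda_i}{(n-1)\sigma_1},
\]
and $f\in I$ gives a positive lower bound for $\sigma_2$. If $\lambda_i\le\sigma_1/2$, the ratio is at least $1/(2n-2)$. If $\lambda_i>\sigma_1/2$, we use the inequality $\sigma_1(\sigma_1-\lambda_i)\ge\sigma_2$ on $\Gamma_2$ (see \cite[Lemma 2.1]{Liang}). It gives $\lambda_i^2f_i/\sum_jf_j\ge\sigma_2/(4n-4)$. So \eqref{eq:lewy} holds.
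\end{proof}

\section{Persistent edges and proof of the converse}\label{sec:edge}

We use a standard fact. Let $H$ be a concave, uniformly elliptic function on the symmetric $m\times m$ matrices. For globally Lipschitz initial data, the equation $v_t=H(D^2v)$ on $\R^m$ has a viscosity solution of at most linear growth, and comparison holds in this class \cite{CIL,GGIS}. After the initial time, $D^2v$ and $v_t$ are locally H\"older continuous \cite{Krylov,Wang}.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
\textbf{Step 1: a subsolution with an edge.}
In each dyadic interval $[2^{-k-1},2^{-k}]$, $k\ge0$, choose a point $r_k$ at which \eqref{eq:edge} holds and $|\theta(r_k)|$ is at most the mean of $|\theta|$ over the interval. By monotonicity, \eqref{eq:edge} holds on the whole interval with $\theta(r_k)$ and $2K$ in place of $\theta(r)$ and $K$. The resulting step function has a continuous integrable majorant. We may therefore assume that $\theta$ is nonnegative, continuous and integrable on $(0,\infty)$, and that \eqref{eq:edge} holds for all $r\in(0,1]$.

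For symmetric $m\times m$ matrices $M$, let
\[
 G(M)=f(\lambda(M),\beta)-s_0 .
\]
Then $G<0$, and $G(T\,\mathrm{Id})\to0$ as $T\to\infty$. Fix $\ve\in(0,1)$ with $s_0-2\ve\in I$, and then $T>0$ with $G(T\,\mathrm{Id})\ge-\ve$.

Let $\Theta''=\theta$ with $\Theta(0)=\Theta'(0)=0$. For $y\in\R^m$, $r=|y|$ and $-9\le t\le0$, put
\[
 \underline U(y,t)=\frac T2r^2+K(1-t)r+\Theta(r).
\]
For $r>0$, the Hessian of $\underline U$ has the radial eigenvalue $T+\theta(r)$, and its other eigenvalues are at least $T+K/r$. Hence
\begin{equation}\label{eq:sub}
 G(D^2\underline U)\ge-Kr=\underline U_t .
\end{equation}
For $r\le1$ this follows from \eqref{eq:edge}, and for $r>1$ from the choice of $T$. No smooth function touches $\underline U$ from above at a point with $y=0$.

\medskip\noindent
\textbf{Step 2: smooth solutions above $\underline U$.}
Let $b=10K+\int_0^\infty\theta$ and
\[
 U_j^0(y)=\frac T2|y|^2+b\sqrt{|y|^2+j^{-2}} .
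\]
Then $U_j^0\ge\underline U(\cdot,-9)$, and $T\,\mathrm{Id}\le D^2U_j^0\le T_j\,\mathrm{Id}$ with $T_j=T+bj$. The set
\[
 \mathcal N_j=\{M:M\le2T_j\,\mathrm{Id},\ G(M)\ge-2\ve\}
\]
is compact, by Lemma \ref{lem:algebra}(4) and $s_0-2\ve>f_*$. The function
\[
 G_j(M)=\min_{N\in\mathcal N_j}\big[G(N)+DG(N):(M-N)\big]
\]
is concave and uniformly elliptic. It satisfies $G_j\ge G$, with equality on $\mathcal N_j$.

Let $U_j$ solve $\partial_tU_j=G_j(D^2U_j)$ with $U_j(\cdot,-9)=U_j^0$; here the fact recalled above is applied to $U_j-T|y|^2/2$. Comparison gives, for $-9<t\le0$,
\begin{equation}\label{eq:four}
 U_j\ge\underline U,\qquad|DU_j-Ty|\le b,\qquad\partial_tU_j\ge-\ve,\qquad D^2U_j\le T_j\,\mathrm{Id}.
\end{equation}
The first inequality follows from \eqref{eq:sub} and $G_j\ge G$. The second follows by comparing $U_j-T|y|^2/2$ with its translates. For the third, note that $U_j^0-\ve(t+9)$ is a subsolution, and then compare time translates of $U_j$. For the fourth, concavity shows that
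\[
 \tfrac12\big(U_j(y+h,t)+U_j(y-h,t)-T_j|h|^2\big)
\]
is a subsolution, and it lies below $U_j$ initially.

By \eqref{eq:four}, $D^2U_j$ lies in the convex set $\{M\le T_j\,\mathrm{Id},\ G_j(M)\ge-\ve\}$. This set contains $T_j\,\mathrm{Id}\in\mathcal N_j$. It does not meet $\partial\mathcal N_j$, where either $\lambda_{\max}=2T_j$ or $G_j=G=-2\ve$. So it is contained in the interior of $\mathcal N_j$. Consequently $\partial_tU_j=G(D^2U_j)\in[-\ve,0)$, and $U_j$ is smooth for $t>-9$ by the Schauder estimates.

\medskip\noindent
\textbf{Step 3: blow-up of the Hessian.}
For $x=(y,y')\in\R^m\times\R^{n-m}$, define
\[
 u_j(x,t)=U_j(y,t)+\frac12\sum_l\beta_l\,(y'_l)^2+s_0t .
\]
Then $\partial_tu_j=F(D^2u_j)\in I$, and $|Du_j|$ is bounded on $Q_3$ independently of $j$.

Since $\partial_tU_j<0$, we have $U_j(0,0)\le b/j$. On the other hand, $U_j(y,0)\ge K|y|$. For $|y|=2b/(Kj)$, these bounds give
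\[
 \frac{U_j(y,0)+U_j(-y,0)-2U_j(0,0)}{|y|^2}\ge\frac{K^2j}{2b}.
\]
Hence $\sup_{Q_{1/2}}|D^2u_j|\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Sufficiency is Theorem \ref{thm:main}. Suppose that $\Lambda_{m,K}$ is integrable on $(0,1)$ for some $I$, $m$ and $K$. Then \eqref{eq:feasible} has solutions for almost every $r\in(0,1)$. In particular, there is $\beta^0$ with
\[
 s_0:=f^{(m)}(\beta^0)\le\max I<f^* .
\]
The function $f^{(m)}$ is concave, never equals $-\infty$, and is finite at $\beta^0$. So it is finite everywhere and locally Lipschitz.

Let $(\mu,\beta,s)$ attain $\Lambda_{m,K}(r)$. By \eqref{eq:comparable} and \eqref{eq:feasible},
\[
 s_0-f(\mu,\beta^0)\le C\big(f^{(m)}(\beta)-f(\mu,\beta)\big)
 \le C\big(f^{(m)}(\beta)-f^{(m)}(\beta-r\one)\big)\le Cr .
\]
By symmetry and monotonicity, \eqref{eq:edge} holds at $\beta^0$ with $\theta=\Lambda_{m,K}$ and a larger $K$. Theorem \ref{thm:converse} shows that \eqref{eq:estimate} fails, for some $L$, on any interval containing $s_0$ in its interior.

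Now let $f=\sum_ig(\lambda_i)$. If $g(\infty)=\infty$, then \eqref{eq:additive} holds. Also $f^{(m)}\equiv\infty$ and $\Lambda_{m,K}\equiv\infty$, so the estimate holds too.

If $g(\infty)<\infty$, then $d=g(\infty)-g$ is a decreasing bijection from $\R$ onto $(0,\infty)$. We have
\begin{gather*}
 f^{(m)}(\beta)-f(\mu,\beta)=\sum_id(\mu_i),\\
 \int_0^{d(0)}d^{-1}(r)\,dr=\int_0^\infty d(s)\,ds=\int_0^\infty s\,g'(s)\,ds .
\end{gather*}
For $r\le1$, the constraints \eqref{eq:feasible} force $d(\min_i\mu_i)\le Cr$, so $\Lambda_{m,K}(r)\ge d^{-1}(Cr)$. Thus \eqref{eq:additive} implies \eqref{eq:osgood}. If \eqref{eq:additive} fails, then Theorem \ref{thm:converse} applies with $m=1$, $\beta=0$, $K=1$ and $\theta=d^{-1}$, because $f^{(1)}(0)=g(\infty)+(n-1)g(0)<f^*$.
\end{proof}

\end{document}
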